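\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sK}{\mathsf K}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\wt}{wt}
\renewcommand{\Re}{\mathop{\mathfrak{Re}}}
\renewcommand{\Im}{\mathop{\mathfrak{Im}}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[Exact rates for Aharonov-Bohm eigenvalues]{Exact rates and splitting for eigenvalues of Aharonov-Bohm operators with a moving pole}
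\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet eigenvalues of an Aharonov-Bohm operator in a planar domain as the pole moves near an interior point. For every non-integer circulation and every multiplicity, the eigenvalue variations agree, up to a relative error of second order, with the eigenvalues of an explicit Hermitian matrix. For a simple eigenvalue we deduce the exact order and the leading polynomial of the variation, previously known for half-integer circulation. For a multiple eigenvalue we find the rates and the leading coefficients of all branches, and we show that it splits into simple eigenvalues, along all but finitely many directions. This proves a conjecture of Abatangelo and Felli. The proofs rest on an exact relation between the Fourier-Bessel coefficients of solutions with a displaced pole.
\end{abstract}

\maketitle

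\section{Introduction}\label{sec:intro}

We study how the spectrum of an Aharonov-Bohm operator reacts to a small displacement of its pole. We identify $\R^2$ with $\C$ and write $z=re^{it}$. The vector potential with pole $a$ and circulation $\alpha$ is
\[
A_a(z)=\alpha\,\nabla\arg(z-a),\qquad z\neq a .
\]
By gauge invariance, every non-integer circulation can be reduced to $\alpha\in(0,1)$.

Let $\Omega\subset\R^2$ be bounded, open and connected, with $0\in\Omega$. For an open set $U$ we put $H^{1,a}(U)=\{u\in H^1(U,\C):u/|z-a|\in L^2(U)\}$, and we let $H^{1,a}_0(\Omega)=H^{1,a}(\Omega)\cap H^1_0(\Omega,\C)$. For $a\in\Omega$, let $H_a=(i\nabla+A_a)^2$ be the self-adjoint operator with form domain $H^{1,a}_0(\Omega)$, and let $\lambda_1^a\le\lambda_2^a\le\dots$ be its eigenvalues, repeated according to multiplicity. We fix an eigenvalue
\[
\lambda_0=\lambda^0_{n_0}=\dots=\lambda^0_{n_0+N-1}
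\]
of $H_0$, of multiplicity exactly $N\geq1$ and with eigenspace $E$. Our object is the behavior, as $a=\eps e^{i\vartheta}\to0$, of the variations
\[
\delta_j(a)=\lambda^a_{n_0+j-1}-\lambda_0,\qquad j=1,\dots,N.
\]

The eigenvalues are continuous in $a$, and analytic where they are simple \cite{BNNNT,Lena}. The case $\alpha=\frac12$, $N=1$ is well understood. Here the eigenfunction vanishes at $0$ with order $k/2$, $k$ odd. Abatangelo and Felli \cite{AF15} proved that $\delta_1(a)/|a|^k$ has a negative limit as $a\to0$ along the tangent to a nodal line, and expressed this limit through the minimum $\mathfrak m_k$ of an energy functional. In \cite{AF16} they showed that the leading term of $\delta_1$ is a harmonic polynomial of degree $k$. The constant $\mathfrak m_k$ was computed in \cite{AFL}. Less is known in the other cases.
\begin{itemize}
\item[-] If $\alpha\ne\frac12$, $N=1$ and the eigenfunction vanishes with order $\gamma$, Abatangelo, Felli, Noris and Nys \cite{AFNN} obtained the upper bound
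\begin{equation}\label{eq:AFNN}
\delta_1(a)=O\big(|a|^{1+\lfloor2\gamma\rfloor}\big).
\end{equation}
The expansions of \cite{FNS}, which extend those of \cite{FNOS} to colliding poles of any circulation, isolate a term of order $|a|^{2\gamma}$. For a single pole this term is zero, since $2\gamma$ is not an integer.
\item[-] If $\alpha=\frac12$ and $N=2$, Abatangelo and Felli \cite{AF24}, improving on \cite{AN}, proved that the eigenvalue splits along the directions of certain cones. They conjectured that it splits along almost every direction, and they left open whether the splitting is uniform in a cone. A splitting result for the Neumann problem, with the pole near the boundary, is given in \cite{FRS}.
\end{itemize}
Here we make no assumption on $\alpha$ or $N$.

To state the results we need some notation. After a dilation we may assume that $\overline{D_4}\subset\Omega$. The formulas for the leading terms below are homogeneous under dilations, so they do not depend on this normalization. Let
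\[
\sigma=4\sin(\pi\alpha),\qquad \cN=\N\times\{+,-\},\qquad \cH=\ell^2(\cN)=\cH^+\oplus\cH^-.
\]
For $h=(n,\pm)$ we write $x_h=x_n^\pm$, and similarly for other indexed quantities. Set
\[
\gamma_n^+=n+1-\alpha,\quad\gamma_n^-=n+\alpha,\qquad \Theta_n^+=e^{i(n+1)t},\quad\Theta_n^-=e^{-int}.
\]
Separation of variables in $(i\nabla+A_0)^2u=\lambda u$ gives the regular and singular solutions
\begin{equation}\label{eq:PQ}
P_n^\pm=n!\,\cJ_{\gamma_n^\pm}(r)\,\Theta_n^\pm,\qquad Q_n^\pm=\frac{(-1)^n}{\sigma\,n!}\,\cJ_{-\gamma_n^\pm}(r)\,\Theta_n^\pm,
\end{equation}
where
\[
\cJ_\gamma(r)=\sum_{j\geq0}\frac{(-\lambda/4)^j\,r^{2j+\gamma}}{j!\,\Gamma(\gamma+j+1)}=\Big(\frac2{\sqrt\lambda}\Big)^{\gamma}J_\gamma(\sqrt\lambda\,r).
\]

We use three operators. First, each $\varphi\in E$ equals $\sum_hb_hP_h$ near $0$, and we define $B:E\to\cH$ by $B\varphi=(b_h)_{h\in\cN}$.

Second, if $\lambda$ is not an eigenvalue of $H_0$, there is a unique solution in $\Omega\setminus\{0\}$ which vanishes on $\partial\Omega$ and has the form $Q_h+\sum_l\mathcal R_{lh}(\lambda)P_l$ near $0$. We show in \S\ref{sec:res} that
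\begin{equation}\label{eq:Laurent}
\mathcal R(\lambda)=\frac{BB^*}{\lambda_0-\lambda}+R(\lambda),
\end{equation}
where $R(\lambda)$ is bounded and self-adjoint on $\cH$, and analytic near $\lambda_0$. We put $R=R(\lambda_0)$.

The third operator is the only one which depends on $a$, and it depends neither on $\Omega$ nor on $\lambda_0$. It is the self-adjoint operator $S=S(a)$ on $\cH$ given by
\begin{equation}\label{eq:S}
(Sx)^-_m=\sigma\sum_{n\ge0}\frac{a^{m+n+1}}{m+n+1}\,x_n^+,\qquad (Sx)^+_m=\sigma\sum_{n\ge0}\frac{\bar a^{\,m+n+1}}{m+n+1}\,x_n^-.
\end{equation}

\begin{Theorem}\label{t:main}
Let $\alpha\in(0,1)$ and $N\ge1$. For small $a$, let $\mu_1(a)\le\dots\le\mu_N(a)$ be the eigenvalues of the Hermitian operator
\[
M(a)=B^*S(a)\big(\Id+RS(a)\big)^{-1}B\quad\text{on }E.
\]
Then, as $a\to0$ in any manner,
\[
\delta_j(a)=\big(1+O(|a|^2)\big)\,\mu_j(a),\qquad j=1,\dots,N.
\]
\end{Theorem}

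Since the error is relative, $M(a)$ captures the leading term of every branch, however small it is. We first apply this to simple eigenvalues. Given $\varphi\in E$ with $\|\varphi\|_{L^2}=1$ and $b=B\varphi$, let
\[
p=\inf\{n:b_n^+\ne0\},\qquad q=\inf\{n:b_n^-\neq0\}.
\]
At least one of these is finite. We assume $p\le q$; otherwise one exchanges the signs $\pm$, and $a$ with $\bar a$, in the next statement. Let
\[
\rho_{nm}=R_{(n,-),(m,-)},\qquad \ell=\inf\{m+n:\rho_{nm}\ne0\}.
\]

\begin{Theorem}\label{t:simple}
Let $\alpha\in(0,1)$ and $N=1$. Then $\ell<\infty$, and $\delta_1$ vanishes at $0$ with order exactly
\[
k=\min\{p+q+1,\ 2p+2+\ell\}.
\]
More precisely, $\delta_1(a)=\mathcal P(a)+O(|a|^{k+1})$, where $\mathcal P\not\equiv0$ is the homogeneous part of degree $k$ of
\begin{equation}\label{eq:P}
\frac{2\sigma}{p+q+1}\Re\big(b_p^+\overline{b_q^-}\,a^{p+q+1}\big)-\sigma^2|b_p^+|^2\sum_{m+n=\ell}\frac{\rho_{nm}\,a^{p+m+1}\,\bar a^{\,p+n+1}}{(p+m+1)(p+n+1)}.
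\end{equation}
The first term is omitted if $q=\infty$.
\end{Theorem}

\begin{remark}
If $\alpha=\frac12$ then $p=q$ (see Section \ref{sec:half}), and we recover the results of \cite{AF15,AF16,AFL}, with
\[
\mathfrak m_k=-\frac{\Gamma(\frac k2+1)^2}{2k\,\Gamma(\frac{k+1}2)^2}.
\]
If $\alpha\neq\frac12$ and $p=q$, the exponent in \eqref{eq:AFNN} is attained. In general it is not, and the leading term need not be harmonic. For example, in the unit disk $\mathcal R(\lambda)$ is diagonal, with entries $-Q_h/P_h$ evaluated at $r=1$. If $\alpha<\frac12$ and $\kappa$ is the first positive zero of $J_\alpha$, Theorem \ref{t:simple} gives
\[
\lambda_1^a=\kappa^2-\frac{\kappa^2\sin(\pi\alpha)}{\pi J_{1+\alpha}(\kappa)J_{1-\alpha}(\kappa)}\,|a|^2+O(|a|^3),
\]
whereas \eqref{eq:AFNN} gives an error $O(|a|)$.
\end{remark}

We turn to multiple eigenvalues. For a finite set $I\subset\cN$, let $I^\pm=\{n:(n,\pm)\in I\}$. We call a pair $(I,J)$ of finite sets, possibly empty, \emph{admissible} if $\#I^+=\#J^-$ and $\#I^-=\#J^+$. Put
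\[
w_1=\sum_{n\in I^+}(n+\tfrac12)+\sum_{n\in J^-}(n+\tfrac12),\qquad w_2=\sum_{n\in I^-}(n+\tfrac12)+\sum_{n\in J^+}(n+\tfrac12).
\]
For such a pair, $\det S(a)_{JI}$ is a multiple of $a^{w_1}\bar a^{w_2}$. The factor is $\pm\sigma^{\#I}$ times a product of two Cauchy determinants, so it is not zero. All other minors of $S(a)$ vanish. We expand
\[
\Delta_{IJ}(\zeta):=\det(R+\zeta BB^*)_{IJ}=\sum_{j=0}^N\pi_j(I,J)\,\zeta^j
\]
and define, with $(I,J)$ ranging over admissible pairs,
\[
d_j=\inf\{w_1+w_2:\pi_j(I,J)\ne0\},\qquad \cT_j(a)=\sum_{w_1+w_2=d_j}\pi_j(I,J)\det S(a)_{JI}.
\]
The sum is finite, $d_0=0$ and $\cT_0=1$. Let $d$ be the largest convex function on $[0,N]$ with $d(j)\le d_j$ for all $j$. Its \emph{vertices} are $0$, $N$ and the points where its slope changes.

\begin{Theorem}\label{t:rates}
Let $\alpha\in(0,1)$ and $N\ge1$.
\begin{enumerate}[\rm(i)]
\item We have $d_N<\infty$, and $\cT_j\not\equiv0$ at every vertex $j$. The slopes $k_j=d(j)-d(j-1)$ are positive integers.
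\item Let $\vartheta$ be none of the finitely many directions in which $\cT_j(e^{i\vartheta})=0$ for some vertex $j$. Then, as $a=\eps e^{i\vartheta}\to0$, the variations $\delta_1(a),\dots,\delta_N(a)$ are, up to their order,
\[
c_j\,\eps^{k_j}+O(\eps^{k_j+1}),\qquad c_j\neq0,\quad j=1,\dots,N.
\]
If $j'<j''$ are consecutive vertices, then $c_{j'+1},\dots,c_{j''}$ are the roots of
\begin{equation}\label{eq:edge}
\sum_{j'\le j\le j'',\ d_j=d(j)}(-1)^j\,\cT_j(e^{i\vartheta})\,c^{\,j''-j}=0.
\end{equation}
\end{enumerate}
\end{Theorem}

The next result proves the conjecture of \cite{AF24}, with uniformity, for all circulations and multiplicities.

\begin{Theorem}\label{t:split}
Let $\alpha\in(0,1)$ and $N\geq2$. There is a finite set of directions with the following property. For every closed cone with vertex $0$ which contains none of them, there is $\eps_0>0$ such that $\delta_1(a)<\dots<\delta_N(a)$ for all $a$ in the cone with $0<|a|<\eps_0$.
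\end{Theorem}

For half-integer circulation the operator $R$ drops out, and the leading terms depend only on the local behavior of the eigenfunctions. Let $\alpha=\frac12$ and let $E_\R$ be the real space of all $\varphi\in E$ such that $e^{-it/2}\varphi$ is real valued. For odd $\nu$, consider the functions in $E_\R$ vanishing at $0$ with order at least $\nu/2$, and let $V_\nu$ be the orthogonal complement in this space of those vanishing with higher order. Then $\dim V_\nu\le2$. We call $\nu$ a \emph{single} or a \emph{double} level if $\dim V_\nu$ is $1$ or $2$ respectively. Orthonormal bases of the spaces $V_\nu$ together form an orthonormal basis $\varphi_1,\dots,\varphi_N$ of $E$, with
\[
r^{-\nu_j/2}\varphi_j(re^{it})\to\beta_j\,e^{it/2}\sin\big(\tfrac{\nu_j}2(t-\tau_j)\big)\quad\text{as }r\to0^+,
\]
where $\nu_1\le\dots\le\nu_N$ and $\beta_j\in\R\setminus\{0\}$. Define the symmetric matrix
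\begin{equation}\label{eq:C}
C_{jl}(\vartheta)=-\frac{4g_jg_l}{\nu_j+\nu_l}\cos\frac{\nu_j(\vartheta-\tau_j)+\nu_l(\vartheta-\tau_l)}2,\qquad g_j=\beta_j\frac{\Gamma(\frac{\nu_j}2+1)}{\Gamma(\frac{\nu_j+1}2)}.
\end{equation}
Let $C^{[\nu]}$ be its principal submatrix on the indices with $\nu_j\le\nu$. Let $\Sigma$ be the set of directions in which one of these matrices is singular.

\begin{Theorem}\label{t:half}
Let $\alpha=\frac12$. The set $\Sigma$ is finite, and it is empty if there are no single levels. For $\vartheta\notin\Sigma$, the variations $\delta_1(a),\dots,\delta_N(a)$ are, up to their order,
\[
c\,|a|^\nu+O(|a|^{\nu+1}),
\]
where $\nu$ runs over the levels and $c\ne0$ runs over the eigenvalues of the Schur complement of $C^{[\nu-2]}(\vartheta)$ in $C^{[\nu]}(\vartheta)$. At a double level the two values of $c$ have opposite signs. The remainders are uniform in closed cones which avoid $\Sigma$.
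\end{Theorem}

Thus $k_j=\nu_j$ when $\alpha=\frac12$. For instance, a double eigenvalue with $\nu_1=\nu_2$ splits in a full punctured neighborhood of $0$. If $\nu_1<\nu_2$, its branches have leading terms $C_{11}|a|^{\nu_1}$ and $(C_{22}-C_{12}^2/C_{11})|a|^{\nu_2}$.

It was shown in \cite{AF15} that for $\alpha=\frac12$ the eigenvalue is multiple at every interior extremal point, and it was suggested that multiplicity causes the loss of differentiability seen in simulations. We can now say exactly when this loss occurs.

\begin{Corollary}\label{c:ext}
Let $\alpha=\frac12$ and $N\geq2$.
\begin{enumerate}[\rm(i)]
\item If there are $m$ double levels, then $\delta_1,\dots,\delta_m$ have a strict local maximum at $0$, and $\delta_{N-m+1},\dots,\delta_N$ have a strict local minimum.
\item The functions $\delta_2,\dots,\delta_{N-1}$ are differentiable at $0$. Each of $\delta_1$ and $\delta_N$ is differentiable at $0$ if and only if $\nu_1\geq3$.
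\end{enumerate}
\end{Corollary}

\begin{remark}
Theorem \ref{t:main} also holds along the exceptional directions of Theorems \ref{t:rates} and \ref{t:split}. However, we do not exclude that along one of these finitely many rays a branch is constant, or two branches coincide. We do not treat several colliding poles.
\end{remark}

Our method uses neither monotonicity formulas nor blow-up analysis. The main point is that every solution with pole $a$, expanded around $0$, has singular coefficients equal to $-S(a)$ applied to its regular coefficients, whatever the value of $\lambda$. We obtain this from explicit solutions built by treating $z$ and $\bar z$ as independent variables, as in Vekua's theory \cite{Vekua}. That moving a branch point shifts the Bessel modes is familiar from the work of Sato, Miwa and Jimbo \cite{SMJ}. A Krein-type resolvent argument then gives Theorem \ref{t:main}. The expansion in minors behind Theorem \ref{t:rates} is modeled on that of the tau function in \cite{SW}, and we rule out cancellations by an exchange argument of the kind used for valuated matroids \cite{DW}. The decomposition of $E_\R$ by vanishing order comes from \cite{ALM,AF24}, and the Schur complements in Theorem \ref{t:half} are in the spirit of Lidskii's perturbation theory \cite{MBO}.

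Section \ref{sec:prel} collects the facts we need about the operator with pole at $0$. Section \ref{sec:pole} describes solutions with a displaced pole, and Section \ref{sec:red} proves Theorem \ref{t:main}. Sections \ref{sec:simple}, \ref{sec:mult} and \ref{sec:half} deal with simple eigenvalues, multiple eigenvalues and half-integer circulation respectively.

\medskip
\noindent{\bf Notation.}
\begin{itemize}
\item[-] $\N=\{0,1,2,\dots\}$, and $D_r$ is the open disk of center $0$ and radius $r$.
\item[-] $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ are the scalar products of $L^2(\Omega,\C)$ and $\cH$, linear in the first argument.
\item[-] $K_{IJ}$ is the submatrix of $K$ with rows in $I$ and columns in $J$, for a fixed ordering of $\cN$.
\item[-] $\Arg$ is the principal argument.
\item[-] $\eta\in C_c^\infty(D_4)$ is a fixed real radial function with $\eta=1$ on $D_3$. We say that $u$ vanishes on $\partial\Omega$ if $(1-\eta)u\in H^1_0(\Omega,\C)$.
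\end{itemize}

\section{Preliminaries}\label{sec:prel}

\subsection{Hardy inequality and continuity}
By \cite{LW}, for every disk $D$ centered at $a$ and every $u\in H^{1,a}(D)$,
\[
\int_D|(i\nabla+A_a)u|^2\geq\min\{\alpha,1-\alpha\}^2\int_D\frac{|u|^2}{|z-a|^2}.
\]
Hence the magnetic energy plus the squared $L^2$-norm defines an equivalent norm on $H^{1,a}$. Functions vanishing near $a$ are dense in $H^{1,a}$. So a classical solution off the pole which lies in $H^{1,a}$ is a weak solution, and the pole does not contribute to Green's formula. Solutions are real analytic off the pole, so they have the unique continuation property.

The next lemma is known \cite{BNNNT,Lena}. We include a proof which covers our setting.

\begin{Lemma}\label{l:cont}
For every $j$, $\lambda_j^a=\lambda_j^0(1+O(|a|))$ as $a\to0$.
\end{Lemma}
\begin{proof}
For small $a$, the map $\Phi(z)=z+a\eta(z)$ is a diffeomorphism of $\Omega$ with $D\Phi=\Id+O(|a|)$. The function $\psi=\alpha\Arg(1+a(\eta-1)/z)$ is smooth, and the pull-back of $A_a$ by $\Phi$ is $A_0+\nabla\psi$. Thus $u\mapsto e^{-i\psi}u\circ\Phi$ maps $H^{1,a}_0(\Omega)$ onto $H^{1,0}_0(\Omega)$ and changes Rayleigh quotients by a factor $1+O(|a|)$. The min-max principle concludes the proof.
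\end{proof}

\subsection{Expansions in annuli}
Let $h=(n,\pm)$ and let $\gamma$ be $\gamma_h$ or $-\gamma_h$. For $n\geq2$ and $j\geq1$ we have $|(\gamma+1)\cdots(\gamma+j)|\geq\alpha(1-\alpha)(n-1)$. Therefore, as $n\to\infty$,
\begin{equation}\label{eq:asy}
\cJ_\gamma(r)=\frac{r^\gamma}{\Gamma(1+\gamma)}\big(1+O(\tfrac1n)\big),\qquad r\cJ'_\gamma(r)=\frac{\gamma\,r^\gamma}{\Gamma(1+\gamma)}\big(1+O(\tfrac1n)\big),
\end{equation}
uniformly for bounded $r>0$ and bounded $\lambda\in\C$. With the reflection formula for $\Gamma$, this gives
\begin{equation}\label{eq:bounds}
|P_h|+r|\nabla P_h|\le C(n+1)r^{\gamma_h},\qquad|Q_h|+r|\nabla Q_h|\le C(n+1)r^{-\gamma_h}.
\end{equation}

Let $\lambda$ be real. If $u,v$ solve $(i\nabla+A_0)^2u=\lambda u$ in an annulus centered at $0$, the quantity
\[
[u,v]=\int_{\partial D_r}(\partial_ru\,\bar v-u\,\partial_r\bar v)\,ds
\]
does not depend on $r$. Since $r(\cJ'_\gamma\cJ_{-\gamma}-\cJ_\gamma\cJ'_{-\gamma})=\frac2\pi\sin(\pi\gamma)$, the normalization \eqref{eq:PQ} yields $[P_h,Q_h]=1$. Also $[P_h,Q_l]=0$ for $h\ne l$, and $[P_h,P_l]=[Q_h,Q_l]=0$ for all $h,l$. The Fourier series of $u$ in $t$ therefore reads
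\[
u=\sum_h(x_hP_h+y_hQ_h),\qquad x_h=[u,Q_h],\quad y_h=-[u,P_h].
\]
We call $x$ and $y$ the \emph{regular} and \emph{singular coefficients} of $u$. By \eqref{eq:bounds}, for every radius $r$ in the annulus,
\begin{equation}\label{eq:coef}
|x_n^\pm|\le C(n+1)r^{-n},\qquad|y_n^\pm|\le C(n+1)r^n.
\end{equation}
In particular $x,y\in\cH$ if the annulus contains $\partial D_1$. In that case, if $v$ has coefficients $(x',y')$, Parseval's identity gives
\begin{equation}\label{eq:wr}
[u,v]=\langle x,y'\rangle-\langle y,x'\rangle.
\end{equation}
A solution in $H^{1,0}(D_r)$ has $y=0$, because $Q_h/|z|$ is not square integrable near $0$. So $B:E\to\cH$ is well defined, and it is injective by unique continuation.

\subsection{The regular part of the resolvent}\label{sec:res}
Let $f_h=2\nabla\eta\cdot\nabla Q_h+Q_h\Delta\eta$. This function is supported in $\{3\le r\le4\}$, and $((i\nabla+A_0)^2-\lambda)(\eta Q_h)=-f_h$ away from $0$. Define $\sF:\cH\to L^2(\Omega,\C)$ by $\sF y=\sum_hy_hf_h$. Let $\sK$ be the diagonal operator on $\cH$ with the real entries $(f_h,\eta Q_h)$. By \eqref{eq:bounds}, $\sF$ and $\sK$ are bounded and depend analytically on $\lambda$.

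Suppose that $v\in H^{1,0}_0(\Omega)$ solves $(H_0-\lambda)v=\sF y$. Then $v$ solves the homogeneous equation in $D_3$. Green's formula for $v$ and $\eta Q_l$ in $\Omega\setminus D_2$ gives $[v,Q_l]=(\sF y,\eta Q_l)+(v,f_l)$. Hence the regular coefficients of $v$ are
\begin{equation}\label{eq:x}
x=\sK y+\sF^*v.
\end{equation}
Let $\Pi$ be the orthogonal projection onto $E$. Taking $y=0$ and $\lambda=\lambda_0$ in \eqref{eq:x}, we find $B=\sF(\lambda_0)^*|_E$ and $B^*=\Pi\sF(\lambda_0)$.

The solution which defines $\mathcal R_{lh}(\lambda)$ is $\eta Q_h+(H_0-\lambda)^{-1}f_h$. So $\mathcal R(\lambda)=\sK+\sF^*(H_0-\lambda)^{-1}\sF$. Let $\sG=(H_0-\lambda)^{-1}(\Id-\Pi)$ be the reduced resolvent, which is analytic near $\lambda_0$. Then \eqref{eq:Laurent} holds with
\[
R(\lambda)=\sK+\sF^*\sG\sF+\frac{\sF^*\Pi\sF-BB^*}{\lambda_0-\lambda}.
\]
This operator is self-adjoint and analytic near $\lambda_0$. With a dot denoting $d/d\lambda$, at $\lambda=\lambda_0$ we have
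\begin{equation}\label{eq:R0}
R=\sK+\sF^*\sG\sF-\dot\sF^*B^*-B\Pi\dot\sF.
\end{equation}

We fix a compact interval $\Lambda$, centered at $\lambda_0$, which contains no other eigenvalue of $H_0$.

\begin{Lemma}\label{l:outer}
Let $\lambda\in\Lambda$. Let $u$ solve $(i\nabla+A_0)^2u=\lambda u$ in $\Omega\setminus\overline{D_{1/4}}$ and vanish on $\partial\Omega$, and let $(x,y)$ be its coefficients. Then there is a unique $c\in E$ such that
\begin{equation}\label{eq:outer}
x=R(\lambda)y+Bc,\qquad(\lambda_0-\lambda)c=B^*y.
\end{equation}
\end{Lemma}
\begin{proof}
By \eqref{eq:bounds} and \eqref{eq:coef}, the series $Y=\sum y_hQ_h$ converges with its gradient for $r>\frac12$, and $\sum x_hP_h$ converges in $H^{1,0}(D_2)$. The function $v$ equal to $u-\eta Y$ for $r>\frac12$ and to $\sum x_hP_h$ for $r<2$ is thus well defined. It belongs to $H^{1,0}_0(\Omega)$ and solves $(H_0-\lambda)v=\sF y$, so \eqref{eq:x} holds.

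If $\lambda\ne\lambda_0$, this says that $x=\mathcal R(\lambda)y$, and we take $c=B^*y/(\lambda_0-\lambda)$. If $\lambda=\lambda_0$, solvability forces $B^*y=\Pi\sF y=0$, and $v=\sG\sF y+\Pi v$. By \eqref{eq:R0} we may then take $c=\Pi v+\Pi\dot\sF y$. Uniqueness follows from the injectivity of $B$.
\end{proof}

\begin{Lemma}\label{l:nonzero}
The form $\langle Ry,y\rangle$ does not vanish identically on $\cH^-$, nor on $\cH^+$.
\end{Lemma}
\begin{proof}
Let $\lambda=\lambda_0$ and choose $L$ with $\overline\Omega\subset D_L$. By \eqref{eq:asy} there is $n_1$ such that $\cJ_{-\gamma}(L)\cJ'_{-\gamma}(L)<0$ for $\gamma=\gamma_n^\pm$ and $n\geq n_1$. Fix a sign. Let $\mathcal Y$ be the space of finitely supported $y\in\cH^\pm$ such that $y_n^\pm=0$ for $n<n_1$ and $B^*y=0$. This space has infinite dimension.

For $y\in\mathcal Y$ put $Y=\sum y_hQ_h$ and $W=\eta Y+\sG\sF y$. Since $\Pi\sF y=0$, the function $W$ solves the equation in $\Omega\setminus\{0\}$ and vanishes on $\partial\Omega$. Its singular coefficients are $y$, so \eqref{eq:wr} and \eqref{eq:outer} give $[W,Y]=\langle Ry,y\rangle$. Extend $W$ by zero and let $U=Y-W\in H^{1,0}(D_L)$. The map $y\mapsto U$ is linear, and it is injective because $U=Y$ near $\partial D_L$.

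Let $\mathfrak q_V(u,v)=\int_V\big((i\nabla+A_0)u\cdot\overline{(i\nabla+A_0)v}-\lambda_0u\bar v\big)$, and take $V=D_L\setminus D_1$. Green's formula gives
\begin{align*}
\mathfrak q_V(Y,U)&=\int_{\partial D_L}\partial_rY\,\bar Y\,ds-\int_{\partial D_1}\partial_rY\,\bar U\,ds,\\
\mathfrak q_V(W,U)&=\overline{\mathfrak q_V(Y,W)}-\mathfrak q_V(W,W)=\int_{\partial D_1}(\partial_rW\,\bar W-W\,\partial_r\bar Y)\,ds,\\
\mathfrak q_{D_1}(U,U)&=\int_{\partial D_1}(\partial_rY-\partial_rW)\,\bar U\,ds.
\end{align*}
Combining these identities, we obtain
\[
\mathfrak q_{D_L}(U,U)=\int_{\partial D_L}\partial_rY\,\bar Y\,ds-\langle Ry,y\rangle.
\]
The boundary integral is negative for $y\neq0$, by the choice of $n_1$. If $\langle Ry,y\rangle$ vanished on $\mathcal Y$, the form $\mathfrak q_{D_L}$ would be negative definite on an infinite-dimensional subspace of $H^{1,0}(D_L)$. This contradicts the compactness of the embedding $H^{1,0}(D_L)\subset L^2(D_L)$.
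\end{proof}

\section{Solutions with a displaced pole}\label{sec:pole}

Let $|a|<\frac14$ and $\lambda\in\R$. For $|z|>|a|$ we have $A_a=A_0+\alpha\nabla\Arg(1-a/z)$. In this region the change of gauge
\[
\tilde u=e^{-i\alpha\Arg(1-a/z)}\,u
\]
turns solutions of $(i\nabla+A_a)^2u=\lambda u$ into solutions of the same equation with pole $0$.

\begin{Lemma}\label{l:explicit}
For every finitely supported $\xi\in\cH$ there is a solution $T\in H^{1,a}(D_3)$ of $(i\nabla+A_a)^2T=\lambda T$ such that $\tilde T$ has coefficients $(\xi,-S(a)\xi)$.
\end{Lemma}
\begin{proof}
For $n\in\N$ define
\begin{align*}
T_n^+&=n!\,e^{i\alpha\arg(z-a)}\sum_{j\ge0}\frac{(-\lambda/4)^j\,(z-a)^{\gamma_n^++j}\,\bar z^{\,j}}{j!\,\Gamma(\gamma_n^++j+1)},\\
T_n^-&=n!\,e^{i\alpha\arg(z-a)}\sum_{j\ge0}\frac{(-\lambda/4)^j\,(\bar z-\bar a)^{\gamma_n^-+j}\,z^{j}}{j!\,\Gamma(\gamma_n^-+j+1)},
\end{align*}
using the same determination of $\arg(z-a)$ in all factors. These functions are single valued. They belong to $H^{1,a}(D_3)$ because $\gamma_n^\pm>0$. In each series, $\partial_z\partial_{\bar z}$ annihilates the first term and maps every other term to $-\lambda/4$ times the preceding one. So both series solve $-\Delta v=\lambda v$ locally, and $T_n^\pm$ solve the magnetic equation.

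For $|z|>|a|$ we insert the binomial series
\[
\frac{(z-a)^\nu}{\Gamma(\nu+1)}=\sum_{l\geq0}\frac{(-a)^l}{l!}\,\frac{z^{\nu-l}}{\Gamma(\nu-l+1)}.
\]
The resulting double series converges absolutely, since $\sum_l|\binom\nu l|\,|a/z|^l\le(1-|a/z|)^{-\nu}$ for $\nu>0$. Summing first in $j$ gives
\[
\tilde T_n^+=n!\sum_{l\ge0}\frac{(-a)^l}{l!}\,\cJ_{\gamma_n^+-l}(r)\,e^{i(n+1-l)t}.
\]
For $l=n-m$ with $0\le m\le n$, the summand is $\binom nm(-a)^{n-m}P_m^+$. For $l=n+1+m$ with $m\geq0$, we have $\gamma_n^+-l=-\gamma_m^-$, and the summand is
\[
\sigma\,(-1)^{n+1}\frac{n!\,m!\,a^{n+m+1}}{(n+m+1)!}\,Q_m^-=-\sigma\Big(\int_0^a(\zeta-a)^n\zeta^m\,d\zeta\Big)Q_m^-.
\]
By \eqref{eq:S}, $\tilde T_n^+$ has coefficients $(\xi,-S\xi)$, where $\xi\in\cH^+$ is the sequence of coefficients of the polynomial $(\zeta-a)^n$. The same computation applies to $T_n^-$, with the signs exchanged and $\bar a$ in place of $a$. These vectors $\xi$ span all finitely supported sequences.
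\end{proof}

\begin{Proposition}\label{p:inner}
Let $u\in H^{1,a}(D_3)$ solve $(i\nabla+A_a)^2u=\lambda u$, and let $(x,y)$ be the coefficients of $\tilde u$. Then $y=-S(a)x$.
\end{Proposition}
\begin{proof}
Take $\xi$ and $T$ as in Lemma \ref{l:explicit}. Since $A_0$ is tangent to $\partial D_1$, Green's formula gives
\[
\int_{D_1}\big((i\nabla+A_a)u\cdot\overline{(i\nabla+A_a)T}-\lambda u\bar T\big)=\int_{\partial D_1}\partial_r\tilde u\,\overline{\tilde T}\,ds.
\]
The left-hand side is Hermitian in $(u,T)$, so $[\tilde u,\tilde T]=0$. By \eqref{eq:wr}, this means $\langle Sx+y,\xi\rangle=0$ for every finitely supported $\xi$.
\end{proof}

\section{Reduction to the limit eigenspace}\label{sec:red}

By Hilbert's inequality, $S_\vartheta:=S(e^{i\vartheta})$ has norm at most $\pi\sigma$. For $a=\eps e^{i\vartheta}$ with $\eps<1$ we have
\begin{equation}\label{eq:scale}
S(a)=\mathsf DS_\vartheta\mathsf D,\qquad(\mathsf Dx)_n^\pm=\eps^{n+1/2}x_n^\pm.
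\end{equation}
So $\|S(a)\|\le\pi\sigma|a|$, and $S(a)$ is of trace class. For small $a$ and $\lambda\in\Lambda$, put
\[
M(a,\lambda)=B^*S(a)\big(\Id+R(\lambda)S(a)\big)^{-1}B.
\]
This operator is real analytic in $(a,\lambda)$. It is Hermitian, since $S(\Id+RS)^{-1}=(\Id+SR)^{-1}S$. Moreover $M(a,\lambda_0)=M(a)$ and
\begin{equation}\label{eq:Mbounds}
\|M(a,\lambda)\|\le C|a|,\qquad\|\partial_\lambda M(a,\lambda)\|\le C|a|^2.
\end{equation}

\begin{Lemma}\label{l:inj}
For small $a$ and $\lambda\in\Lambda$,
\[
\dim\ker(H_a-\lambda)\le\dim\ker\big(M(a,\lambda)-(\lambda-\lambda_0)\Id\big).
\]
\end{Lemma}
\begin{proof}
Let $u\in\ker(H_a-\lambda)$, let $(x,y)$ be the coefficients of $\tilde u$, and let $c\in E$ be given by Lemma \ref{l:outer}. The map $u\mapsto c$ is linear. By Proposition \ref{p:inner}, $y=-Sx$, so \eqref{eq:outer} becomes
\[
x=(\Id+R(\lambda)S)^{-1}Bc,\qquad(\lambda-\lambda_0)c=B^*Sx=M(a,\lambda)c.
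\]
If $c=0$, then $x=y=0$, and $u=0$ by unique continuation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\mu_1(a,\lambda)\le\dots\le\mu_N(a,\lambda)$ be the eigenvalues of $M(a,\lambda)$. By \eqref{eq:Mbounds} and Weyl's inequality, they are $O(|a|)$ and Lipschitz in $\lambda$ with constant $C|a|^2$. So, for small $a$, the equation $\lambda-\lambda_0=\mu_j(a,\lambda)$ has exactly one solution $\Lambda_j\in\Lambda$, and $\Lambda_1\le\dots\le\Lambda_N$.

By Lemma \ref{l:inj}, an eigenvalue of $H_a$ in $\Lambda$ of multiplicity $m$ occurs at least $m$ times among the $\Lambda_j$. By Lemma \ref{l:cont}, $H_a$ has exactly $N$ eigenvalues in $\Lambda$, counted with multiplicity. Therefore $\Lambda_j=\lambda_0+\delta_j(a)$, and
\[
|\delta_j(a)-\mu_j(a)|=|\mu_j(a,\Lambda_j)-\mu_j(a,\lambda_0)|\le C|a|^2|\delta_j(a)|.\qedhere
\]
\end{proof}

\begin{Corollary}\label{c:analytic}
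The polynomial $\prod_{j=1}^N(X-\delta_j(a))$ has coefficients which are real analytic in $a$ near $0$.
\end{Corollary}
\begin{proof}
The analytic function $\det(X\Id-M(a,\lambda_0+X))$ equals $X^N$ at $a=0$. By the Weierstrass preparation theorem, it is a nonvanishing factor times a monic polynomial of degree $N$ in $X$ with analytic coefficients. By Lemma \ref{l:inj}, this polynomial vanishes at each $\delta_j(a)$ with order at least the multiplicity of the corresponding eigenvalue. So it is the polynomial in the statement.
\end{proof}

\section{Sharp asymptotics for simple eigenvalues}\label{sec:simple}

For $\varphi,\varphi'\in E$, formula \eqref{eq:scale} gives
\begin{equation}\label{eq:Mscaled}
(M(a)\varphi,\varphi')=\big\langle S_\vartheta(\Id+\hat RS_\vartheta)^{-1}\mathsf DB\varphi,\ \mathsf DB\varphi'\big\rangle,\qquad\hat R=\mathsf DR\mathsf D=O(\eps).
\end{equation}
The next proposition holds for any multiplicity.

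\begin{Proposition}\label{p:diag}
Let $\varphi\in E$ with $\|\varphi\|_{L^2}=1$, and let $p\le q$, $\ell$, $k$ and $\mathcal P$ be defined as for Theorem \ref{t:simple}. Then $\ell<\infty$, $\mathcal P\not\equiv0$, and $(M(a)\varphi,\varphi)=\mathcal P(a)+O(|a|^{k+1})$.
\end{Proposition}
\begin{proof}
Lemma \ref{l:nonzero} shows that $\ell<\infty$. Write $\mathsf DB\varphi=\hat b^++\hat b^-$ with $\hat b^\pm\in\cH^\pm$. Then $\hat b^+$ reduces to its entry $\eps^{p+1/2}b_p^+$ up to $O(\eps^{p+3/2})$, and similarly for $\hat b^-$ with $q$. The operator $S_\vartheta$ exchanges $\cH^+$ and $\cH^-$. Hence the terms of \eqref{eq:Mscaled} which contain $\hat b^-$ add up to
\begin{equation}\label{eq:mixed}
2\Re\langle S_\vartheta\hat b^+,\hat b^-\rangle+O(\eps^{p+q+2})=\frac{2\sigma}{p+q+1}\Re\big(b_p^+\overline{b_q^-}a^{p+q+1}\big)+O(\eps^{p+q+2}).
\end{equation}
These terms are absent if $q=\infty$.

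For the remaining term, write $\hat R=R'+R''$, where $R''$ is the block of $\hat R$ from $\cH^-$ to $\cH^-$. The entries of $R''$ are $\eps^{m+n+1}\rho_{nm}$. So $R''=O(\eps^{\ell+1})$, and its entries with $m+n>\ell$ contribute $O(\eps^{\ell+2})$. Since $R'$ maps $\cH^-$ into $\cH^+$, the operator $R'S_\vartheta$ preserves $\cH^+$. It follows that
\[
\langle S_\vartheta(\Id+R'S_\vartheta)^{-1}\hat b^+,\hat b^+\rangle=0.
\]
On the other hand,
\begin{align*}
S_\vartheta(\Id+\hat RS_\vartheta)^{-1}-S_\vartheta(\Id+R'S_\vartheta)^{-1}&=-S_\vartheta(\Id+\hat RS_\vartheta)^{-1}R''S_\vartheta(\Id+R'S_\vartheta)^{-1}\\
&=-S_\vartheta R''S_\vartheta+O(\eps^{\ell+2}).
\end{align*}
So the remaining term is $-\langle R''S_\vartheta\hat b^+,S_\vartheta\hat b^+\rangle+O(\eps^{2p+\ell+3})$. Up to an error $O(\eps^{p+3/2})$ in $\cH$,
\[
(S_\vartheta\hat b^+)^-_m=\sigma\,\eps^{p+1/2}\,b_p^+\,\frac{e^{i(p+m+1)\vartheta}}{p+m+1}.
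\]
Thus the remaining term equals the second term of \eqref{eq:P} up to $O(\eps^{2p+\ell+3})$. Together with \eqref{eq:mixed}, this proves the expansion.

Each of the two terms of \eqref{eq:P}, when present, is a nonzero homogeneous polynomial. They cannot cancel, since the first contains only pure powers of $a$ and $\bar a$, while every monomial of the second is divisible by $a\bar a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:simple}]
If $N=1$, then $\mu_1(a)=(M(a)\varphi,\varphi)$. We apply Theorem \ref{t:main} and Proposition \ref{p:diag}.
\end{proof}

\section{Multiple eigenvalues}\label{sec:mult}

\subsection{Splitting}
After a translation and a dilation, the results above apply at any point of $\Omega$.

\begin{Lemma}\label{l:flat}
Let $U\subset\Omega$ be open and nonempty.
\begin{enumerate}[\rm(i)]
\item No number is an eigenvalue of $H_a$ for all $a\in U$.
\item For every $j$ there is $a\in U$ such that $\lambda_j^a$ is simple.
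\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Suppose that $\lambda_0$ is such a number. Take as origin a point of $U$ where its multiplicity $N$ is smallest. Then $\delta_1=\dots=\delta_N=0$ near $0$, so $M(a)\equiv0$ by Theorem \ref{t:main}. This contradicts Proposition \ref{p:diag}.

(ii) Suppose that $\lambda_j^a$ is multiple throughout $U$, and let $N\geq2$ be its smallest multiplicity. By continuity of the eigenvalues, the multiplicity equals $N$ on some disk $U'\subset U$. Take any point of $U'$ as origin. Then $\delta_1=\dots=\delta_N$ near $0$. Since $N\geq2$, there is a normalized $\varphi\in E$ with $b_0^+=0$, and \eqref{eq:Mscaled} gives $(M(a)\varphi,\varphi)=O(|a|^2)$. Hence $\mu_1(a)\le C|a|^2$ and $\mu_N(a)\geq-C|a|^2$. By Theorem \ref{t:main}, the common value of the variations is $O(|a|^2)$. So $a\mapsto\lambda_j^a$ has zero differential at every point of $U'$. It is then constant on $U'$, contradicting (i).
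\end{proof}

\begin{proof}[Proof of Theorem \ref{t:split}]
By Lemma \ref{l:flat}(ii) and continuity, each $\lambda_j^a$ is simple on an open dense subset of $\Omega$. So the discriminant $\prod_{j<l}(\delta_j(a)-\delta_l(a))^2$ does not vanish identically near $0$. It is real analytic by Corollary \ref{c:analytic}. The first nonzero homogeneous term of its Taylor series vanishes in finitely many directions. In a closed cone which avoids them, this term dominates the remainder for small $|a|$.
\end{proof}

\subsection{The characteristic polynomial}
Write $\det(\Id+\zeta M(a))=\sum_{j=0}^Ne_j(a)\zeta^j$.

\begin{Lemma}\label{l:minors}
If $d_j<\infty$, then $e_j(a)=\cT_j(a)+O(|a|^{d_j+1})$. If $d_j=\infty$, then $e_j\equiv0$.
\end{Lemma}
\begin{proof}
Let $K=R+\zeta BB^*$. Since $S$ is of trace class, the product rule for Fredholm determinants and the identity $\det(\Id+XY)=\det(\Id+YX)$ give
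\[
\det(\Id+KS)=\det(\Id+RS)\,\det(\Id+\zeta M(a)).
\]
The expansion in principal minors and the Cauchy-Binet formula give
\[
\det(\Id+KS)=\sum_I\det(KS)_{II}=\sum_{(I,J)\text{ admissible}}\Delta_{IJ}(\zeta)\det S_{JI}.
\]
For $|\zeta|\le1$ we have $|\Delta_{IJ}(\zeta)|\le C^{\#I}$, and hence $|\pi_j(I,J)|\le C^{\#I}$. By \eqref{eq:scale}, $|\det S_{JI}|\le(\pi\sigma)^{\#I}\eps^{w_1+w_2}$. The series thus converges absolutely for $\eps<1$, because $\prod_n(1+C\eps^{n+1/2})<\infty$ for every $C$. Its terms with $w_1+w_2>d_j$ contribute $O(\eps^{d_j+1})$ to the coefficient of $\zeta^j$. Since $\det(\Id+RS)=1+O(\eps)$, the lemma follows.
\end{proof}

Different pairs $(I,J)$ may give the same monomial in $\cT_j$. The next lemma will show that at a vertex they cannot all cancel.

\begin{Lemma}\label{l:unique}
Let $\omega_1,\omega_2,\kappa>0$ be linearly independent over $\mathbb Q$. On the set of admissible pairs with $\Delta_{IJ}\not\equiv0$, the function
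\[
\mathcal W(I,J)=\omega_1w_1+\omega_2w_2-\kappa\deg\Delta_{IJ}
\]
has exactly one minimum point.
\end{Lemma}
\begin{proof}
We have $\mathcal W(\emptyset,\emptyset)=0$, and only finitely many pairs satisfy $\mathcal W\le0$, since $\deg\Delta_{IJ}\le N$. So the minimum is attained, and we may restrict to indices $(n,\pm)$ with $n<L$ for some large $L$. Let $K$ be the corresponding truncation of $R+\zeta BB^*$. Consider the $2L\times4L$ matrix $Z=(\Id\,|\,K)$ over the field $\C(\zeta)$, where the degree of a quotient is the difference of the degrees. We give each column of $Z$ a type and a weight as follows.
\[
\begin{array}{l|cccc}
\text{column}&(n,+)\text{ of }\Id&(n,-)\text{ of }K&(n,-)\text{ of }\Id&(n,+)\text{ of }K\\ \hline
\text{type}&1&1&2&2\\
\text{weight}&-\omega_1(n+\frac12)&\omega_1(n+\frac12)&-\omega_2(n+\frac12)&\omega_2(n+\frac12)
\end{array}
\]
The weights of two distinct columns of type $1$ differ by a nonzero integer multiple of $\omega_1$, and similarly for type $2$.

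To a pair $(I,J)$ with $\#I=\#J$ we associate the set $X$ of the columns of $\Id$ with index outside $I$ and the columns of $K$ with index in $J$. This is a bijection onto the sets of $2L$ columns, and $\det Z_X=\pm\Delta_{IJ}$. The pair is admissible if and only if $X$ has exactly $L$ columns of type $1$. Up to an additive constant,
\[
\mathcal W(X)=\sum_{e\in X}\wt(e)-\kappa\deg\det Z_X.
\]

Let $X$ be a minimum point and put $Y=Z_X^{-1}Z$, with rows labeled by $X$. For any other set $X'$, the quotient $\det Z_{X'}/\det Z_X$ is, up to sign, the minor of $Y$ with rows $X\setminus X'$ and columns $X'\setminus X$. For $e\in X$ and $f\notin X$ define
\[
c(e,f)=\wt(f)-\wt(e)-\kappa\deg Y_{ef},
\]
with $c(e,f)=+\infty$ if $Y_{ef}=0$.

\smallskip\noindent{\bf Step 1.} If $e$ and $f$ have the same type, then $c(e,f)>0$. Indeed, exchanging $e$ for $f$ preserves admissibility and changes $\mathcal W$ by $c(e,f)$. So $c(e,f)\geq0$, and equality is excluded by rational independence.

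\smallskip\noindent{\bf Step 2.} Let $e,e'\in X$ and $f,f'\notin X$, with $e,f'$ of type $1$ and $e',f$ of type $2$. We claim that $c(e,f)+c(e',f')>0$. This sum is not zero, by rational independence. Suppose that it is negative. By Step 1, $c(e,f')+c(e',f)>0$, so $Y_{ef}Y_{e'f'}$ has larger degree than $Y_{ef'}Y_{e'f}$. Exchanging $e,e'$ for $f,f'$ then preserves admissibility and changes $\mathcal W$ by $c(e,f)+c(e',f')<0$. This contradicts minimality.

\smallskip\noindent{\bf Step 3.} Let $X'\neq X$ be admissible, with $\det Z_{X'}\ne0$. Expanding the minor of $Y$, we find a bijection $\phi:X\setminus X'\to X'\setminus X$ such that
\[
\mathcal W(X')-\mathcal W(X)\geq\sum_ec(e,\phi(e)).
\]
Since $X$ and $X'$ have equally many columns of each type, $\phi$ changes type $1$ into type $2$ as often as type $2$ into type $1$. By Steps 1 and 2, the sum is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rates}]
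If $d_N=\infty$, then $\det M(a)\equiv0$ by Lemma \ref{l:minors}. By Theorem \ref{t:main}, $\lambda_0$ would be an eigenvalue of $H_a$ for all small $a$, contradicting Lemma \ref{l:flat}(i). So $d_N<\infty$. Since $d_j\geq1$ for $j\ge1$, the slopes of $d$ are positive.

Let $j\geq1$ be a vertex. Choose $\kappa_0>0$ such that $l\mapsto d_l-\kappa_0l$ attains its minimum only at $l=j$. For $(\omega_1,\omega_2,\kappa)=(1,1,\kappa_0)$, the minimum points of $\mathcal W$ are exactly the admissible pairs with $\pi_j\ne0$ and $w_1+w_2=d_j$. These are the pairs which contribute to $\cT_j$, and all of them have $\deg\Delta_{IJ}=j$.

Now move $(\omega_1,\omega_2,\kappa)$ slightly to a rationally independent triple. Only finitely many pairs compete for the minimum, so it is still attained at a contributing pair. By Lemma \ref{l:unique}, no other contributing pair has the same $(w_1,w_2)$. Hence the monomial $a^{w_1}\bar a^{w_2}$ appears in $\cT_j$ with a nonzero coefficient. The homogeneous polynomial $\cT_j$ therefore vanishes in finitely many directions only.

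Fix $\vartheta$ as in (ii). Let $j'<j''$ be consecutive vertices, and let $k$ be the slope between them. We have $d_j\geq d(j')+k(j-j')$ for all $j$, with equality exactly for the indices in \eqref{eq:edge}. By Lemma \ref{l:minors}, as $\eps\to0^+$ the polynomial in $c$
\[
\eps^{-d(j')-k(N-j')}\det\big(c\,\eps^k\Id-M(\eps e^{i\vartheta})\big)
\]
converges to $c^{N-j''}$ times the left-hand side of \eqref{eq:edge}. The latter has degree $j''-j'$ and a nonzero constant term. So exactly $j''-j'$ eigenvalues of $M(\eps e^{i\vartheta})$, divided by $\eps^k$, tend to finite nonzero limits, and these limits are the roots of \eqref{eq:edge}.

By Rellich's theorem \cite[Chapter II, \S6]{Kato}, the eigenvalues of the Hermitian analytic family $\eps\mapsto M(\eps e^{i\vartheta})$ can be labeled as analytic functions of $\eps$. Hence $k$ is an integer and the remainders are $O(\eps^{k+1})$. Theorem \ref{t:main} transfers these expansions to the variations $\delta_j$.
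\end{proof}

\section{Half-integer circulation}\label{sec:half}

Let $\alpha=\frac12$, so that $\sigma=4$. The antiunitary involution $u\mapsto e^{it}\bar u$ commutes with $H_0$ (see \cite{HHOO}) and exchanges $P_n^+$ with $P_n^-$. Its fixed points in $E$ form the space $E_\R$. Thus $E=E_\R\oplus iE_\R$, and $b_n^-=\overline{b_n^+}$ on $E_\R$. For $\nu=2n+1$, the real-linear map $\varphi\mapsto b_n^+$ is injective from $V_\nu$ to $\C$, which explains why $\dim V_\nu\le2$.

By \eqref{eq:PQ}, the first nonzero coefficient $b_n^+$ of $\varphi_j$ equals $\frac{g_j}{2i}e^{-i\nu_j\tau_j/2}$. Put $u_j=\frac{g_j}{2i}e^{i\nu_j(\vartheta-\tau_j)/2}$. Then \eqref{eq:C} and \eqref{eq:Mscaled} give, uniformly in $\vartheta$,
\begin{equation}\label{eq:graded}
C_{jl}(\vartheta)=\frac{16\Re(u_ju_l)}{\nu_j+\nu_l},\qquad(M(a)\varphi_j,\varphi_l)=\eps^{(\nu_j+\nu_l)/2}\big(C_{jl}(\vartheta)+O(\eps)\big).
\end{equation}

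\begin{Lemma}\label{l:cauchy}
Let $T$ be a set of double levels and $O$ a set of single levels. Denote by $C_{T\cup O}$ and $C_O$ the principal submatrices of $C(\vartheta)$ on the indices of the respective levels.
\begin{enumerate}[\rm(i)]
\item For every $\vartheta$, $C_{T\cup O}$ is congruent to the direct sum of $C_O$ and a nondegenerate matrix of signature $(\#T,\#T)$.
\item $\det C_O$ vanishes in finitely many directions only.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) The Cauchy matrix $\mathsf c=(16/(\nu+\nu'))$, indexed by $T\cup O$, is positive definite. On the real vector space $\C^{T\cup O}$ consider the form $\mathsf c(\Re u,\Re v)-\mathsf c(\Im u,\Im v)$. By \eqref{eq:graded}, $C_{T\cup O}$ is the Gram matrix, for this form, of the vectors having the single nonzero entry $u_j$ in position $\nu_j$. The vectors of the double levels form a real basis of $\C^T$, on which the form has signature $(\#T,\#T)$.

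Projecting the other vectors onto the orthogonal complement of $\C^T$ replaces $\mathsf c$ by its Schur complement on $O$. We compute it by repeated use of the identity
\[
\frac1{\nu+\nu'}-\frac{2\nu''}{(\nu+\nu'')(\nu'+\nu'')}=\frac1{\nu+\nu'}\cdot\frac{\nu-\nu''}{\nu+\nu''}\cdot\frac{\nu'-\nu''}{\nu'+\nu''}.
\]
Its entries are $\chi(\nu)\,\mathsf c_{\nu\nu'}\,\chi(\nu')$, where $\chi(\nu)=\prod_{\nu''\in T}\frac{\nu-\nu''}{\nu+\nu''}\neq0$. So the Gram matrix of the projected vectors is congruent to $C_O$.

(ii) The entries of $C_O$ are $8(u_ju_l+\bar u_j\bar u_l)/(\nu_j+\nu_l)$, so $\det C_O$ is a trigonometric polynomial in $\vartheta$. Its term of highest frequency is $\det(8/(\nu_j+\nu_l))\prod_ju_j^2$. This is not zero, because the $\nu_j$ involved are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:half}]
Apply Lemma \ref{l:cauchy} to the levels not exceeding $\nu$. It shows that $\Sigma$ is finite, and empty if there are no single levels. Let $\vartheta\notin\Sigma$, and let $C_\nu$ be the Schur complement of $C^{[\nu-2]}$ in $C^{[\nu]}$. If $\nu$ is a double level, the lemma also shows that the signature of $C^{[\nu]}$ exceeds that of $C^{[\nu-2]}$ by $(1,1)$. Hence $C_\nu$ has signature $(1,1)$.

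By \eqref{eq:graded}, the matrix of $M(a)$ is $\mathsf E\,C'\,\mathsf E$, where $\mathsf E=\mathrm{diag}(\eps^{\nu_j/2})$ and $C'=C(\vartheta)+O(\eps)$ is Hermitian. All the matrices $C^{[\nu]}$ are invertible, so block Gaussian elimination gives
\[
C'=\mathsf L\,\mathrm{diag}\big(C_\nu+O(\eps)\big)\,\mathsf L^*,
\]
with $\mathsf L$ bounded, block lower triangular, and with identity diagonal blocks. Distinct levels differ by at least $2$, so $\mathsf L':=\mathsf E\mathsf L\mathsf E^{-1}=\Id+O(\eps)$. Thus the matrix of $M(a)$ is
\[
\mathsf L'\,\mathrm{diag}\big(\eps^\nu(C_\nu+O(\eps))\big)\,\mathsf L'^*.
\]
By Ostrowski's theorem \cite[Theorem 4.5.9]{HJ}, congruence by $\mathsf L'$ multiplies each ordered eigenvalue by a number between the extreme eigenvalues of $\mathsf L'\mathsf L'^*$, that is, by $1+O(\eps)$. All these estimates are uniform for $\vartheta$ in compact sets disjoint from $\Sigma$. We conclude by Theorem \ref{t:main}.
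\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ext}]
(i) Apply Lemma \ref{l:cauchy}(i) with $T$ the set of all double levels and $O=\emptyset$. By \eqref{eq:graded} and compactness in $\vartheta$, the form of $M(a)$ on the span of the double levels has signature $(m,m)$ for all small $a\ne0$. So $\mu_m(a)<0<\mu_{N-m+1}(a)$, and Theorem \ref{t:main} applies.

(ii) We have $M(a)=M_1(a)+O(|a|^2)$, where $M_1(a)$ is given on $E_\R$ by the quadratic form $8\Re(a\,(b_0^+)^2)$. This form has at most one positive and at most one negative eigenvalue. Hence $\delta_j=O(|a|^2)$ for $1<j<N$. Up to $O(|a|^2)$, $\delta_1$ equals the least eigenvalue of $M_1(a)$, which is a nonpositive function of $a$, positively homogeneous of degree one. Such a function is differentiable at $0$ only if it vanishes identically. Since $M_1(-a)=-M_1(a)$, this happens exactly when $M_1\equiv0$, that is, when $\nu_1\geq3$. The argument for $\delta_N$ is the same.
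\end{proof}

\end{document}
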